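\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gstar}{G^*}
\newcommand{\N}{\mathbb N}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\title{Tighter approximation bounds for Polyamorous Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polyamorous Scheduling asks for an infinite sequence of matchings in an edge-weighted graph that keeps the largest weighted gap between meetings as small as possible. The best known approximation ratio is $4$, and the best known hardness factor is $\frac43$. We improve both. A greedy algorithm that uses different sets of periods on even and odd days gives a $\frac{15}{4}$-approximation on every graph. A second algorithm is asymptotically optimal: if no edge carries more than an $\varepsilon$-fraction of the largest total weight at a vertex, its ratio is $1+O(\varepsilon^{1/3})$. We also show that every ratio below $\frac32$ is NP-hard to achieve, even on bipartite graphs. This proves, in a stronger form, a conjecture of Biktairov et al. For the decision problem, we raise the density that guarantees a schedule from $\frac14$ to $\frac4{15}$, and show that this density tends to $1$ as the smallest frequency grows.
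\end{abstract}

\section{Introduction}
\label{sec:intro}

We show that Polyamorous Scheduling can be approximated within a factor smaller than $4$, and within $1+o(1)$ when all growth rates are small; in the other direction, we show that it is hard to approximate within any factor smaller than $\frac32$.

An instance of \emph{Optimisation Polyamorous Scheduling} (OPS), introduced by G\k{a}sieniec, Smith and Wild~\cite{GSW}, is a graph of persons and relationships, called a \emph{polycule}. Each relationship has a growth rate. Every day we choose a matching, and the couples in it meet. The \emph{heat} of the schedule is the largest product of a growth rate and a waiting time, and we want to minimise it. In \emph{Decision Polyamorous Scheduling} (DPS), each relationship instead prescribes how long it may wait. Section~\ref{sec:prelim} has the formal definitions.

The natural lower bound on the heat is $\Gstar$, the largest sum of growth rates at one person. Biktairov, G\k{a}sieniec, Jiamjitrak, Namrata, Smith and Wild~\cite{BGJNSW} gave the first constant-factor approximation, with heat at most $(3+\sqrt5)\Gstar<5.24\,\Gstar$. Agarwal~\cite{Agarwal} recently improved this to $4\Gstar$.

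There is a simple reason why $4$ appears. Rounding the waiting times down to powers of two costs a factor of $2$. Placing the edges greedily costs another factor of $2$, because an edge can be blocked at either end. Our first algorithm reduces the rounding loss by offering every edge two different roundings. Our second algorithm removes both losses, up to lower-order terms, when the growth rates are small.

\subsection{Related Work}

On a star, DPS is \emph{Pinwheel Scheduling}~\cite{Holte} and OPS is \emph{Bamboo Garden Trimming} (BGT)~\cite{BGT}. These special cases are well understood. Kawamura~\cite{Kawamura} proved that every Pinwheel instance of density at most $\frac56$ is schedulable, and Kleinberg and Mishra~\cite{KM} gave an approximation scheme. For BGT, heat $2\Gstar$ is always achievable, and so is heat $(1+O(\sqrt{\varepsilon}))\Gstar$ if all growth rates are at most $\varepsilon\Gstar$~\cite{BGT}. Mendoza-Cadena, Merino, Nielsen and Schewior~\cite{MMNS} extended the bound of $2$ to matroid constraints, and showed that general independence systems can force a logarithmic loss. The matchings of a graph do not in general form a matroid.

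For general polycules, \cite{GSW} gave a logarithmic approximation and proved that ratios below $\frac43$ are NP-hard. That reduction is from edge colouring, so it says nothing about bipartite graphs. For these, \cite{BGJNSW} proved hardness below $\frac{13}{12}$ and conjectured hardness below $\frac43$. The same paper introduced the PolyGreedy algorithm for frequencies that are powers of two, and used it to schedule every DPS instance of poly density at most $\frac14$. The existence of a schedule with heat $4\Gstar$ also follows from PolyGreedy (cf.~\cite{MMNS}). The recent preprint~\cite{Local} studies local obstructions to feasibility in small polycules, including polycules of density below $\frac56$.

We build on several earlier ideas. Our first algorithm runs PolyGreedy separately on even and odd days. Using two geometric families of periods goes back to Chan and Chin~\cite{CC}, and assigning residue classes along a tree is standard in perfectly periodic scheduling~\cite{BNP}. The new ingredient is the analysis of edges that a neighbour forces into the less favourable family. Our second algorithm combines the rounding of periods to numbers $a2^j$, as in~\cite{BGT}, with balanced edge partitions~\cite{deWerra} and recursive halving, as used for edge colouring~\cite{Gabow} and for periodic traffic in packet switches~\cite{GH}. Our reduction shares with~\cite{BGJNSW} the idea of using saturated persons as clocks.

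\subsection{Our Results}

Our main result, proved in Section~\ref{sec:twolanes}, holds for all instances.

\begin{theorem}[Approximation]
\label{thm:main}
For every OPS instance, a schedule of heat at most $\frac{15}{4}\Gstar$ can be computed in polynomial time. In particular, OPS has a $3.75$-approximation algorithm.
\end{theorem}

Section~\ref{sec:small} shows that the lower bound $\Gstar$ is asymptotically exact for small growth rates. There is no restriction on the graph, or on how widely the rates vary.

\begin{theorem}[Small growth rates]
\label{thm:small}
Let $K\ge6$ be an integer. If every growth rate of an OPS instance is at most $\Gstar/K^3$, then a schedule of heat at most $\frac{K+1}{K-5}\,\Gstar$ can be computed in polynomial time.
\end{theorem}

So if all rates are at most $\varepsilon\Gstar$, the ratio is $1+O(\varepsilon^{1/3})$. It is at most $3$ for $\varepsilon=8^{-3}$ and at most $2$ for $\varepsilon=11^{-3}$.

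Section~\ref{sec:density} draws the consequences for DPS.

\begin{theorem}[Density threshold]
\label{thm:density}
A DPS instance with poly density $d$ is feasible if
\begin{enumerate}
\item[(a)] $d\le\frac4{15}$, or
\item[(b)] for some integer $K\ge6$, we have $d\le\frac{K-5}{K+1}$ and every frequency is at least $\frac{K+1}{K-5}K^3$.
\end{enumerate}
Both statements remain true with the local density in place of $d$.
\end{theorem}

Section~\ref{sec:hardness} improves the hardness factors of both~\cite{GSW} and~\cite{BGJNSW}, and proves the conjecture mentioned above.

\begin{theorem}[Hardness of approximation]
\label{thm:hard}
Given a bipartite OPS instance, it is NP-hard to distinguish between optimal heat at most $1$ and optimal heat at least $\frac32$. Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has an approximation ratio below $\frac32$.
\end{theorem}

The best bound one could hope for in Theorem~\ref{thm:main} is $2\Gstar$. We reach it only for small growth rates, and we neither prove nor disprove it in general.

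\section{Preliminaries}
\label{sec:prelim}

Let $(P,R)$ be a simple graph. A \emph{schedule} assigns a matching $S(t)\subseteq R$ to every day $t\in\N_0$. The \emph{recurrence time} $r_S(e)$ of an edge $e$ is the least $r$ such that $e$ is scheduled at least once in every $r$ consecutive days. It is $\infty$ if there is no such $r$.

\begin{definition}[OPS]
An OPS instance $(P,R,g)$ has growth rates $g:R\to\mathbb Q_{>0}$. The goal is to find a schedule $S$ that minimises the heat $h(S)=\max_{e\in R}g(e)\,r_S(e)$.
\end{definition}

\begin{definition}[DPS]
A DPS instance $(P,R,f)$ has frequencies $f:R\to\N$. It is \emph{feasible} if some schedule $S$ has $r_S(e)\le f(e)$ for all $e\in R$.
\end{definition}

We write $\Gstar=\max_{v\in P}\sum_{e\ni v}g(e)$. Every schedule has heat at least $\Gstar$~\cite{BGJNSW}. Indeed, under a schedule of heat $h$, the edge $e$ occupies at least a fraction $g(e)/h$ of the days in the long run, and the edges at one person occupy disjoint sets of days.

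The \emph{local density} of a DPS instance is $\dloc=\max_{v\in P}\sum_{e\ni v}1/f(e)$. Its \emph{poly density} $d$ is the least total weight $\sum_M y_M$ of nonnegative weights on the matchings such that $\sum_{M\ni e}y_M\ge1/f(e)$ for all $e$. This is the linear program of~\cite{GSW}, rescaled. A matching contains at most one edge at each person, so $\dloc\le d$.

All our schedules are periodic, but their periods can be long. We say that a schedule is \emph{computed in polynomial time} if $S(t)$ can be produced in time polynomial in the input size and $\log(t+2)$.

We use two classical theorems on edge colouring, both of which have polynomial-time algorithms. By K\H{o}nig's theorem~\cite{Konig}, the edges of a bipartite graph of maximum degree $\Delta$ can be partitioned into $\Delta$ matchings. By Vizing's theorem~\cite{Vizing,MG}, the edges of a simple graph of maximum degree $\Delta$ can be partitioned into $\Delta+1$ matchings.

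\section{Approximating Optimisation Polyamorous Scheduling}
\label{sec:approx}

Section~\ref{sec:twolanes} proves Theorem~\ref{thm:main}, and Section~\ref{sec:small} proves Theorem~\ref{thm:small}. The two parts are independent.

\subsection{A \texorpdfstring{$\frac{15}4$}{15/4}-Approximation Algorithm}
\label{sec:twolanes}

The core of the proof is the following statement about real-valued waiting times.

\begin{theorem}
\label{thm:lanes}
Let $(P,R)$ be a loopless multigraph, and let $F_e\ge4$ for $e\in R$ be rational numbers with
\begin{equation}
\label{eq:budget}
\sum_{e\ni v}\frac1{F_e}\;\le\;\frac4{15}\qquad\text{for all }v\in P.
\end{equation}
In polynomial time, we can assign to each edge $e$ a residue class $C_e$ with modulus $m_e\le F_e$ such that adjacent edges receive disjoint classes.
\end{theorem}

Scheduling each edge $e$ on the days in $C_e$ then gives it recurrence time $m_e\le F_e$.

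\subsubsection{The algorithm}

We call the even days \emph{lane $0$} and the odd days \emph{lane $1$}. Each lane has its own chain of moduli, in which every term divides the next:
\[
\text{lane }0:\quad 2,\,4,\,8,\,16,\,32,\,\dots
\qquad\qquad
\text{lane }1:\quad 2,\,6,\,12,\,24,\,48,\,\dots
\]
For $F\ge4$, let $p_i(F)$ be the largest modulus of lane $i$ that is at most $F$. The \emph{preferred lane} of an edge $e$ is the lane with the larger value of $p_i(F_e)$. In the merged sequence $4,6,8,12,16,\dots$, each term is at most $\frac32$ times the previous one. Hence
\begin{equation}
\label{eq:cost}
\frac1{p_i(F_e)}\le\frac{3}{2F_e}\quad\text{in the preferred lane,}
\qquad
\frac1{p_i(F_e)}<\frac2{F_e}\quad\text{in both lanes if }F_e\ge6.
\end{equation}

The edges are placed one at a time. The \emph{load} $x_i(v)$ is the sum of $1/m_e$ over the edges at $v$ that have been placed in lane $i$ so far. An edge uses its preferred lane whenever the loads at its two ends sum to less than $\frac12$ there. Otherwise we say that it is \emph{displaced} from that lane.

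\begin{algorithm}[ht]
\caption{$\mathsf{TwoLanes}(P,R,F)$}
\begin{algorithmic}[1]
\For{each edge $e=\{u,w\}$ in order of nondecreasing $F_e$}
  \State $i\gets$ the preferred lane of $e$
  \If{$x_i(u)+x_i(w)\ge\frac12$}
    \State $i\gets1-i$ \Comment{$e$ is displaced}
  \EndIf
  \State $m_e\gets p_i(F_e)$
  \State $C_e\gets$ a class modulo $m_e$ in lane $i$, disjoint from all earlier classes at $u$ and $w$\label{line:choose}
\EndFor
\end{algorithmic}
\end{algorithm}

Because of the processing order, every earlier edge in lane $i$ has a modulus that divides $m_e$. The next lemma therefore shows that line~\ref{line:choose} succeeds whenever $x_i(u)+x_i(w)<\frac12$.

\begin{lemma}
\label{lem:free}
Let $m$ be a modulus of lane $i$. Let $B_1,\dots,B_s$ be residue classes contained in lane $i$ whose moduli $b_1,\dots,b_s$ divide $m$ and satisfy $\sum_k1/b_k<\frac12$. Then some class modulo $m$ in lane $i$ is disjoint from all $B_k$. It can be found in time polynomial in $s$ and $\log m$.
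\end{lemma}

\begin{proof}
For a residue class $C$, let $\beta(C)$ be the sum over $k$ of the fraction of $C$ that lies in $B_k$. The lane itself is a class modulo $2$ and has $\beta=\sum_k2/b_k<1$. Passing from one modulus of the chain to the next splits $C$ into two or three classes, and $\beta(C)$ is the average of their values. We can thus descend along the chain to a class $C$ modulo $m$ with $\beta(C)<1$. Each $B_k$ either contains $C$ or is disjoint from it. So $\beta(C)$ is an integer, and hence it is $0$.
\end{proof}

\subsubsection{Analysis}

An edge always finds room in one of the lanes if every person has total load below $\frac12$. By~\eqref{eq:budget} and~\eqref{eq:cost}, a person whose edges were all displaced could reach a load close to $\frac8{15}$, which is too much. We show that this cannot happen. No person can fill a lane alone, so the first edges at each person always get their preferred lane, and the saving on these edges pays for all later displacements.

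\begin{lemma}
\label{lem:invariant}
$\mathsf{TwoLanes}$ places every edge. At all times, every person $v$ satisfies
\begin{enumerate}
\item[(a)] $x_0(v)\le\frac25$ and $x_1(v)\le\frac25$, and
\item[(b)] $x_0(v)+x_1(v)<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of placed edges. Suppose that (a) and (b) have held so far, and let $e=\{u,w\}$ be the next edge. If $e$ is not displaced, Lemma~\ref{lem:free} provides its class.

Suppose that $e$ is displaced from lane $i$, so that $x_i(u)+x_i(w)\ge\frac12$. By (b), the four loads at $u$ and $w$ sum to less than $1$. Hence $x_{1-i}(u)+x_{1-i}(w)<\frac12$, and Lemma~\ref{lem:free} provides a class in the other lane. By (a), just before $e$ is placed,
\begin{equation}
\label{eq:tenth}
x_i(u)\ge\tfrac1{10}\qquad\text{and}\qquad x_i(w)\ge\tfrac1{10}.
\end{equation}
Moreover, $e$ is adjacent to an earlier edge $e'$, which has $F_{e'}\le F_e$. So~\eqref{eq:budget} gives $2/F_e\le\frac4{15}$. In particular $F_e\ge6$, and $1/m_e<2/F_e$ by~\eqref{eq:cost}. The same conclusions held for every earlier displaced edge when it was placed.

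It remains to check (a) and (b) at a person $v$ once $e$ has been placed. We begin with (b). If no edge at $v$ has been displaced, then~\eqref{eq:budget} and~\eqref{eq:cost} give
\[
x_0(v)+x_1(v)\le\tfrac32\cdot\tfrac4{15}=\tfrac25<\tfrac12 .
\]
Otherwise, let $y$ be the sum of $1/m_{e'}$ over the placed edges $e'$ at $v$ that were not displaced. Applying~\eqref{eq:tenth} to the first displaced edge at $v$ shows that $y\ge\frac1{10}$. An edge $e'$ that was not displaced has $\frac43\cdot\frac1{m_{e'}}\le\frac2{F_{e'}}$ by~\eqref{eq:cost}, and a displaced edge has $\frac1{m_{e'}}<\frac2{F_{e'}}$. Summing over the placed edges at $v$ gives
\[
x_0(v)+x_1(v)+\frac y3\;<\;\sum_{e'\ni v}\frac2{F_{e'}}\;\le\;\frac8{15}.
\]
Thus $x_0(v)+x_1(v)<\frac8{15}-\frac1{30}=\frac12$, which proves (b).

For (a), fix a lane $j$. If no edge at $v$ has been displaced into lane $j$, then $x_j(v)\le\frac32\cdot\frac4{15}=\frac25$. Otherwise some edge at $v$ was displaced from lane $1-j$. Loads never decrease, so $x_{1-j}(v)\ge\frac1{10}$ by~\eqref{eq:tenth}. Now (b) gives $x_j(v)<\frac12-\frac1{10}=\frac25$.
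\end{proof}

Lemmas~\ref{lem:free} and~\ref{lem:invariant} prove Theorem~\ref{thm:lanes}. To deduce Theorem~\ref{thm:main}, we only need to handle edges that account for almost all of $\Gstar$ on their own.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $F_e=\frac{15}4\Gstar/g(e)$. Then~\eqref{eq:budget} holds and $F_e\ge\frac{15}4$ for every edge. We need a schedule with $r_S(e)\le F_e$ for all $e$. If all $F_e$ are at least $4$, Theorem~\ref{thm:lanes} gives one.

Otherwise, call an edge \emph{dominant} if $F_e<4$. At each end of a dominant edge, the other edges have $\sum1/F_e<\frac4{15}-\frac14=\frac1{60}$. In particular, the dominant edges form a matching. Delete each dominant edge and merge its two ends into one \emph{guarded} person. The result is a loopless multigraph in which $\sum_{e\ni z}1/F_e<\frac1{30}$ at every guarded person $z$.

Run $\mathsf{TwoLanes}$ on this multigraph with one change. At a guarded person, a placed edge $e$ blocks the three classes $C_e-2$, $C_e$ and $C_e+2$, and it contributes $3/m_e$ to the load. These three classes lie in the same lane, so Lemma~\ref{lem:free} applies as before. The total load of a guarded person stays below $3\cdot2\cdot\frac1{30}=\frac15$, so (a) and (b) of Lemma~\ref{lem:invariant} hold there automatically. The proof for all other persons is unchanged. Hence every edge is placed.

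A guarded person is never busy on both days $t$ and $t+2$. For two different edges this holds by construction, and for a single edge it holds because its modulus exceeds $30$. So among any three consecutive days there is one on which the guarded person is idle. We schedule the corresponding dominant edge on all such days, which gives it recurrence time at most $3<F_e$.

The matching $S(t)$ is obtained by testing whether $t\in C_e$ for each non-dominant edge $e$, so the schedule is computed in polynomial time.
\end{proof}

\subsection{Small Growth Rates}
\label{sec:small}

We now give up exact periodicity of the individual edges. Each edge first receives a periodic sequence of time windows, each much shorter than its period. We then halve all windows repeatedly, keeping the edges at every person evenly spread, until Vizing's theorem can be applied to short blocks of days.

The only tool we need is a standard consequence of K\H{o}nig's theorem (cf.~\cite{deWerra}).

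\begin{lemma}
\label{lem:split}
For every graph and every integer $a\ge1$, the edges can be partitioned into $a$ sets such that each set contains at most $\deg(v)/a+2$ edges at each vertex $v$. The partition can be found in time polynomial in $a$ and the size of the graph.
\end{lemma}

\begin{proof}
Orient the edges arbitrarily, and let $\deg^+(v)$ and $\deg^-(v)$ be the out-degree and in-degree of $v$. Replace $v$ by $\lceil\deg^+(v)/a\rceil$ copies that share its outgoing edges and $\lceil\deg^-(v)/a\rceil$ copies that share its incoming edges, with at most $a$ edges per copy. The new graph is bipartite and has maximum degree at most $a$, so its edges split into $a$ matchings. Each matching has at most one edge at each copy of $v$, and there are at most $\deg(v)/a+2$ copies.
\end{proof}

We prove Theorem~\ref{thm:small} in a slightly more flexible form.

\begin{theorem}
\label{thm:gamma}
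Let $K\ge6$ be an integer, and let $\Gamma\ge\Gstar$ be a rational number with $g(e)\le\Gamma/K^3$ for all $e\in R$. Then there is a schedule of heat at most $\frac{K+1}{K-5}\,\Gamma$. It can be computed in polynomial time if $K$ is polynomially bounded in the input size.
\end{theorem}

\begin{proof}
Scale the rates so that $\Gamma=1$, and put
\[
N=K^2,\qquad\lambda=\frac{N}{N-4K-5}=\frac{K^2}{(K-5)(K+1)}>1.
\]

\emph{Rounding.} Consider the numbers $a2^j$ with integers $K\le a<2K$ and $j\ge0$. The smallest of them is $K$, and each is at most $1+\frac1K$ times the previous one. Since $\lambda/(Ng(e))\ge K$, we can choose $a_e$ and $j_e$ for each edge $e$ such that
\begin{equation}
\label{eq:round}
\frac{\lambda}{g(e)}\;\le\;a_e2^{j_e}N\;\le\;\Bigl(1+\frac1K\Bigr)\frac{\lambda}{g(e)}.
\end{equation}
Let $R_{a,j}$ be the set of edges with $(a_e,j_e)=(a,j)$, let $n_{a,j}(v)$ be the number of them at $v$, and let $J=\max_ej_e$. Use Lemma~\ref{lem:split} to partition $R_{a,j}$ into $a$ sets $R_{a,j}^0,\dots,R_{a,j}^{a-1}$.

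\emph{Halving.} For $j,i\ge0$, the \emph{cell} $(j,i)$ consists of the days $t$ with $i2^jN\le t<(i+1)2^jN$. The two halves of cell $(j+1,i)$ are the cells $(j,2i)$ and $(j,2i+1)$. We define a set $E_{j,i}\subseteq R$ for each cell, working downwards from $E_{J+1,i}=\emptyset$. Once $E_{j+1,i}$ is known, we split it by Lemma~\ref{lem:split} into two sets $E_{j+1,i}^0$ and $E_{j+1,i}^1$. We then put
\[
E_{j,i}\;=\;E_{j+1,\lfloor i/2\rfloor}^{\,i\bmod2}\;\cup\;\bigcup_{a=K}^{2K-1}R_{a,j}^{\,i\bmod a}.
\]
In words, a cell inherits one of the two parts of its parent's set, and receives one part of each set $R_{a,j}$ of its own level.

\emph{Degrees.} Fix a person $v$, and let $D_j$ be the maximum over $i$ of the number of edges of $E_{j,i}$ at $v$. Then $D_{J+1}=0$, and Lemma~\ref{lem:split} gives
\[
D_j\;\le\;\frac{D_{j+1}}2+2+\sum_{a=K}^{2K-1}\Bigl(\frac{n_{a,j}(v)}a+2\Bigr).
\]
Unrolling this recurrence and using the first inequality in~\eqref{eq:round}, we get
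\[
D_0\;\le\;\sum_{j=0}^J\frac{2K+2}{2^j}+\sum_{e\ni v}\frac1{a_e2^{j_e}}
\;\le\;4K+4+\frac N\lambda\sum_{e\ni v}g(e)
\;\le\;N-1.
\]
So each $E_{0,i}$ is the edge set of a simple graph of maximum degree at most $N-1$. By Vizing's theorem it splits into $N$ matchings, which we schedule on the $N$ days of cell $(0,i)$.

\emph{Heat.} Let $e\in R_{a,j}^s$. Then $e\in E_{j,i}$ for every $i\equiv s\pmod a$. From each such cell, $e$ is passed down to one cell of level $0$, where it is scheduled. Every $(a+1)2^jN$ consecutive days contain $a$ consecutive complete cells of level $j$, and one of these has $i\equiv s\pmod a$. By the second inequality in~\eqref{eq:round},
\[
g(e)\,r_S(e)\;\le\;g(e)\,(a+1)2^jN\;\le\;\Bigl(1+\frac1K\Bigr)^2\lambda\;=\;\frac{K+1}{K-5}.
\]

\emph{Computation.} We use fixed deterministic algorithms for Lemma~\ref{lem:split} and Vizing's theorem. The schedule is then periodic, with period dividing $2^{J}N\operatorname{lcm}(K,\dots,2K-1)$. To find $S(t)$, we only need the sets of the $J+1$ nested cells that contain $t$. By~\eqref{eq:round}, $J$ is polynomial in the input size.
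\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply Theorem~\ref{thm:gamma} with $\Gamma=\Gstar$. A person attaining $\Gstar$ has at least $K^3$ edges, so $K$ is polynomially bounded.
\end{proof}

\section{Poly Density}
\label{sec:density}

Both algorithms depend only on sums at individual persons. They therefore give sufficient conditions for feasibility in terms of the local density.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Since $\dloc\le d$, it is enough to prove both parts for $\dloc$.

If $\dloc\le\frac4{15}$, then every frequency is an integer of size at least $\frac{15}4$, and so is at least $4$. Theorem~\ref{thm:lanes} with $F_e=f(e)$ proves (a).

For (b), set $g=1/f$ and $\Gamma=\frac{K-5}{K+1}$. Then $\Gstar=\dloc\le\Gamma$ and $g(e)\le\Gamma/K^3$ for all $e$. Theorem~\ref{thm:gamma} gives a schedule of heat at most $1$, which means that $r_S(e)\le f(e)$ for all $e$.
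\end{proof}

Biktairov et al.~\cite{BGJNSW} asked whether poly density at most $\frac56$ implies feasibility. By part (b) with $K=35$, it does when all frequencies are large enough. In general it does not. In view of~\cite{Local} we claim no priority for this negative answer, but we record a small example that bounds the threshold from above.

\begin{proposition}
\label{prop:bull}
For every $L\in\N$, there is an infeasible DPS instance with five persons and poly density $\frac34+\frac1L$.
\end{proposition}

\begin{proof}
Take a triangle $u,v,a$ with pendant edges $uu'$ and $vv'$, and let
\[
f(uu')=f(vv')=2,\qquad f(ua)=f(va)=4,\qquad f(uv)=L.
\]
The local density at $u$ is $\frac34+\frac1L$. Giving weight $\frac14$ to each of the matchings $\{ua,vv'\}$, $\{va,uu'\}$ and $\{uu',vv'\}$, and weight $\frac1L$ to $\{uv\}$, shows that the poly density has the same value.

In a feasible schedule, $uv$ occurs on some day $t\ge1$. Then $uu'$ and $vv'$ must both occur on days $t-1$ and $t+1$. Each of $ua$ and $va$ must occur on one of the days $t-1,\dots,t+2$, and only $t+2$ is left. This is a conflict at $a$.
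\end{proof}

The supremum of the poly densities that guarantee feasibility therefore lies in $[\frac4{15},\frac34]$.

\section{Inapproximability}
\label{sec:hardness}

In this section we prove Theorem~\ref{thm:hard}.

\subsection{Overview of Proof}

We reduce from deciding whether a graph $H$ has a proper vertex $4$-colouring. This is NP-hard, by adding a universal vertex to an instance of $3$-colourability~\cite{GJS}. The four colours will be the residue classes of days modulo $4$.

Call a schedule for a DPS instance \emph{nearly feasible} if $r_S(e)<\frac32f(e)$ for all edges $e$. In such a schedule, an edge of frequency $2$ still has recurrence time at most $2$, and an edge of frequency $4$ has recurrence time at most $5$.

\begin{lemma}
\label{lem:reduction}
From a graph $H$, we can construct in polynomial time a bipartite DPS instance $\mathcal P_H$ with the following properties.
\begin{enumerate}
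\item[(a)] If $H$ is $4$-colourable, then $\mathcal P_H$ is feasible.
\item[(b)] Every nearly feasible schedule for $\mathcal P_H$ determines a proper $4$-colouring of $H$, which can be read off from days $1$ to $4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Give $\mathcal P_H$ the growth rates $g=1/f$. Feasible schedules are those of heat at most $1$, and nearly feasible schedules are those of heat below $\frac32$. So the optimal heat is at most $1$ if $H$ is $4$-colourable, and at least $\frac32$ otherwise.

If $H$ is $4$-colourable, an algorithm with ratio below $\frac32$ produces a nearly feasible schedule. We can then decide $4$-colourability by reading off the colouring in (b) and checking whether it is proper.
\end{proof}

\subsection{Clocks}

To \emph{clock} a person $z$, we attach a path $z,z',z''$ with two new persons and give both new edges frequency $2$. We call these two edges \emph{clock edges}.

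\begin{lemma}
\label{lem:clock}
In a nearly feasible schedule, each clocked person $z$ has a parity $\pi(z)$ such that its non-clock edges occur only on days of parity $\pi(z)$.
\end{lemma}

\begin{proof}
The adjacent edges $zz'$ and $z'z''$ both occur in any two consecutive days, so they alternate. Hence $zz'$ occupies all days of one parity.
\end{proof}

Once an edge of frequency $4$ is confined to one parity, a recurrence time of $5$ is no help to it. This is the source of the factor $\frac32$.

\begin{lemma}
\label{lem:pair}
Suppose that, in a nearly feasible schedule, two adjacent edges of frequency $4$ both occur only on days of parity $\pi$. Then from day $1$ on, one edge occupies exactly the days congruent to $\pi$ modulo $4$, and the other exactly the days congruent to $\pi+2$.
\end{lemma}

\begin{proof}
Let $t\ge1$ have parity $\pi$. Both edges occur among the five days $t-1,\dots,t+3$, of which only $t$ and $t+2$ have parity $\pi$. So one edge occurs on day $t$ and the other on day $t+2$. As this holds for every such $t$, the edges alternate.
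\end{proof}

\subsection{Vertex and Edge Gadgets}

Let $H$ have vertex set $\{0,\dots,n-1\}$. The polycule $\mathcal P_H$ consists of the following gadgets. The number above an edge is its frequency.

For each vertex $v$ of $H$, the \emph{vertex gadget} is a path
\[
y_v\;\overset{4}{\text{------}}\;w_v\;\overset{4}{\text{------}}\;q_v,
\]
in which $y_v$ and $w_v$ are clocked.

For each edge $uv$ of $H$, the \emph{edge gadget} is a path with three new inner persons,
\[
y_u\;\overset{4n}{\text{------}}\;z_{u,v}\;\overset{4}{\text{------}}\;s_{uv}\;\overset{4}{\text{------}}\;z_{v,u}\;\overset{4n}{\text{------}}\;y_v,
\]
in which $z_{u,v}$ and $z_{v,u}$ are clocked. We call its two outer edges \emph{links}.

The underlying graph arises from $H$ by replacing every edge with a path of length $4$ and attaching trees. It is therefore simple and bipartite, and it can be built in polynomial time.

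\subsection{Proof of Reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For (a), let $c:V(H)\to\{0,1,2,3\}$ be a proper colouring. For each vertex $v$ and each neighbour $u$ of $v$, schedule
\begin{itemize}
\item $y_vw_v$ and $z_{v,u}s_{uv}$ on the days congruent to $c(v)+2$ modulo $4$,
\item $w_vq_v$ on the days congruent to $c(v)$ modulo $4$, and
\item the link $y_vz_{v,u}$ on the days congruent to $c(v)+4u$ modulo $4n$.
\end{itemize}
For each clocked person $z\in\{y_v,w_v,z_{v,u}\}$, schedule $zz'$ on the days of parity $c(v)+1$, and $z'z''$ on the other days.

Every edge now recurs exactly at its frequency. The non-clock edges at $y_v$, $w_v$ and $z_{v,u}$ all have the parity of $c(v)$, so they avoid the clock edges. The links at $y_v$ use distinct classes modulo $4n$. All of them lie in the class $c(v)$ modulo $4$, so they avoid $y_vw_v$ and $z_{v,u}s_{uv}$. The two non-clock edges at $w_v$ use different classes modulo $4$. So do the two edges at $s_{uv}$, because $c(u)\ne c(v)$. The schedule is thus feasible.

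For (b), fix a nearly feasible schedule. Lemmas~\ref{lem:clock} and~\ref{lem:pair}, applied at $w_v$, show that from day $1$ on, $y_vw_v$ occupies exactly one class modulo $4$. Define $c(v)\in\{0,1,2,3\}$ so that this class is $c(v)+2$. Then $\pi(y_v)$ is the parity of $c(v)$, and half of the days of that parity are taken by $y_vw_v$. Hence, from day $1$ on, the links at $y_v$ occur only on days congruent to $c(v)$ modulo $4$.

Suppose that $c(u)=c(v)=\gamma$ for some edge $uv$ of $H$. Each of the two links of this edge gadget occurs on some day $t\ge1$, and $t\equiv\gamma\pmod4$. So $\pi(z_{u,v})$ and $\pi(z_{v,u})$ both equal the parity of $\gamma$. By Lemma~\ref{lem:clock}, both edges at $s_{uv}$ are confined to this parity. By Lemma~\ref{lem:pair}, one of them occupies every day $t\ge1$ with $t\equiv\gamma\pmod4$. That edge conflicts with the link adjacent to it, a contradiction. Hence $c$ is a proper colouring.
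\end{proof}

\section{Conclusion and Open Problems}

Unless $\mathrm P=\mathrm{NP}$, the best ratio achievable for OPS in polynomial time lies between $\frac32$ and $\frac{15}4$, on general and on bipartite graphs alike. The difficulty comes from relationships that take up a noticeable share of $\Gstar$: as that share tends to $0$, the optimal heat tends to $\Gstar$ and can be approached efficiently.

A path with growth rates $1-\varepsilon$ and $\varepsilon$ needs heat at least $2-2\varepsilon$, so no bound below $2\Gstar$ holds for all instances. The main question that we leave open is whether polycules are any worse than stars in this respect.

\begin{question}
Does every OPS instance have a schedule of heat at most $2\Gstar$, and can one be computed in polynomial time?
\end{question}

By Theorem~\ref{thm:small}, a counterexample would need an edge with growth rate above $\Gstar/11^3$. It also remains to locate the poly density threshold within $[\frac4{15},\frac34]$, and to decide whether the exponent $\frac13$ in our bound for small growth rates can be raised to the $\frac12$ known for stars.

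\end{document}
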